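\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMOA}{\mathrm{BMOA}}

\begin{document}

\title[Reverse Carleson measures: short proofs]{Short proofs for reverse Carleson measures in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q>0$. Doubtsov, Tselishchev and Vasilyev determined the $q$-reverse Carleson measures for the Hardy spaces $H^p$, $0<p\le\infty$, for $\BMOA$ and for the Bloch space. We give a short elementary proof of their theorem, which also yields the best constant. We then treat the holomorphic Triebel--Lizorkin and Besov spaces of nonnegative smoothness in the same way. This recovers their results for these spaces in the disc and answers two of their questions.
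\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reverse Carleson measures}

Let $\D$ be the unit disc, $\T$ its boundary, and $m$ the normalized Lebesgue measure on $\T$. For $0<p\le\infty$, a holomorphic function $f$ on $\D$ belongs to the Hardy space $H^p$ if
\[
\|f\|_{H^p}=\sup_{0<r<1}\|f(r\,\cdot)\|_{L^p(m)}<\infty.
\]
These integral means are nondecreasing in $r$, so $\|f\|_{H^p}=\|f\|_{L^p(m)}$ whenever $f$ is also continuous on $\DD$.

Carleson's theorem \cite{Ca62} says when the $L^p(\mu)$-norm is dominated by the $H^p$-norm. We are concerned with the opposite estimate. Fix $0<q<\infty$ and a quasi-normed space $X$ of holomorphic functions on $\D$. A finite positive Borel measure $\mu$ on $\DD$ is a \emph{$q$-reverse Carleson measure} for $X$ if, for some $C>0$,
\begin{equation}\label{RC}
\|f\|_X\le C\|f\|_{L^q(\mu)},\qquad f\in X\cap C(\DD).
\end{equation}

Luecking \cite{Lu85} studied such inequalities in Bergman spaces. For $X=H^p$ and $q=p>1$, the problem was solved by Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} when $\mu$ is a Carleson measure, and by Hartmann, Massaneda, Nicolau and Ortega-Cerd\`a \cite{HMNO} in general; see also the survey \cite{FHR}. The answer for all exponents is the main result of Doubtsov, Tselishchev and Vasilyev \cite[Theorems 2.1, 3.4, 3.5 and 4.1]{DTV}. To state it, let $\beta$ be the density of the absolutely continuous part of $\mu|_\T$ with respect to $m$.

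\begin{maintheorem}[\cite{DTV}]
Let $0<q<\infty$. If $0<p\le q$, then $\mu$ is a $q$-reverse Carleson measure for $H^p$ exactly when $1/\beta\in L^{p/(q-p)}(m)$, the exponent being $\infty$ for $p=q$. The spaces $H^p$ with $q<p\le\infty$, the space $\BMOA$ and the Bloch space have no $q$-reverse Carleson measures.
\end{maintheorem}

Doubtsov \cite{Dou} has since carried the argument for finite $p\ne q$ over to the unit ball.

\subsection{The proofs and organization of the paper}

The Main Theorem is proved in Sections~\ref{s_hardy} and~\ref{s_bloch}, which are independent of each other. No result of \cite{DTV} or \cite{HMNO} is assumed.

Section~\ref{s_hardy} deals with $H^p$, $p<\infty$. We keep one idea from \cite[Lemmas 3.1 and 3.2]{DTV}, multiplication of a trigonometric polynomial by $z^n$, but discard the singular part of $\mu$ in the same step. All exponents are then settled by two explicit substitutions. These replace three separate arguments of \cite{DTV}: kernel estimates on Carleson windows for $q=p$, a count of arcs for $q<p$, and duality for $q>p$. We also reprove the reproducing kernel test for $q=p$, with no loss in the constant and with no asymptotic estimates of the kernels.

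Section~\ref{s_bloch} deals with the Bloch space, $\BMOA$ and $H^\infty$. The proof in \cite{DTV} combines Fej\'er polynomials, Chebyshev's sum inequality, bounds for the Dirichlet kernel and its conjugate, and a count of arcs. Here it is enough to take powers of one linear function.

Section~\ref{s_FB} is a supplement on Triebel--Lizorkin and Besov spaces. It proves \cite[Theorems 5.1 and 6.1]{DTV} without Waterman's theorem on gap series, Rudin's construction of bounded functions of infinite radial variation, or the Blaschke products of \cite{BHKZ}. The proof works for all $0<p,q<\infty$, so it also answers \cite[Problems 8.1 and 8.2]{DTV}. The related results of \cite{DTV} in several variables are not considered here.

\subsection*{Notation}
Throughout, $\mu$ is a finite positive Borel measure on $\DD$ and $\nu=\mu|_\T$. By the Lebesgue decomposition, we may fix a Borel set $E\subset\T$ and a finite Borel version of $\beta\ge0$ such that
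\[
m(E)=1,\qquad d\nu=\beta\,dm\ \text{ on } E.
\]
We put $1/0=\infty$ and $\|\cdot\|_p=\|\cdot\|_{L^p(m)}$. A trigonometric polynomial $g$ is regarded as a polynomial in $z$ and $1/z$, so that $z^ng$ is a polynomial in $z$ for large $n$. We write $A\lesssim B$, or $B\gtrsim A$, if $A\le KB$ with $K$ depending only on the exponents, on $\mu$ and on the constant in \eqref{RC}.

\section{Hardy spaces}\label{s_hardy}

\subsection{Formulation of the result}

\begin{theorem}\label{t_hardy}
Let $0<p,q<\infty$ and $X=H^p$. If $q<p$, then \eqref{RC} fails for every $C$. If $q\ge p$ and $\gamma=p/(q-p)\in(0,\infty]$, then \eqref{RC} holds with a given constant $C$ if and only if
\[
\|1/\beta\|_\gamma\le C^q.
\]
\end{theorem}

Sufficiency is H\"older's inequality, as in \cite{DTV}. Indeed, the condition forces $\beta>0$ a.e., and $q/p=1/\gamma+1$, so
\[
\|f\|_p^q=\bigl\||f|^q\bigr\|_{p/q}\le\|1/\beta\|_\gamma\int_\T|f|^q\beta\,dm\le C^q\int_{\DD}|f|^q\,d\mu.
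\]
We turn to necessity.

\subsection{Main lemma}

Consider the following property of a space $X$ that contains the polynomials:
\begin{equation}\label{shift}
\liminf_{n\to\infty}\|z^ng\|_X\ge\|g\|_p\quad\text{for every trigonometric polynomial } g.
\end{equation}
The space $H^p$ has this property, because $|z^n|=1$ on $\T$.

\begin{lem}\label{l_main}
Let $0<p,q<\infty$. If \eqref{RC} and \eqref{shift} hold, then every bounded Borel function $g$ on $\T$ satisfies
\begin{equation}\label{real}
\|g\|_p^q\le C^q\int_\T|g|^q\beta\,dm.
\end{equation}
\end{lem}

\begin{proof}
First let $g$ be a trigonometric polynomial. For large $n$, the functions $|z^ng|$ are uniformly bounded on $\DD$; they equal $|g|$ on $\T$ and tend to $0$ in $\D$. Put $f=z^ng$ in \eqref{RC}. By dominated convergence,
\[
\|g\|_p\le C\|g\|_{L^q(\nu)}.
\]
Both sides are continuous on $L^a(m+\nu)$, where $a=\max(1,p,q)$, and trigonometric polynomials are dense in this space. Hence the inequality holds for all bounded Borel $g$. Applying it to $g\mathbf 1_E$ gives \eqref{real}.
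\end{proof}

\subsection{The case $q>p$}

We use the usual test function for the converse of H\"older's inequality. For $\eps>0$, let $g=(\beta+\eps)^{-1/(q-p)}$. This function is positive and bounded, and $g^q\beta\le g^p$. Thus \eqref{real} gives $\|g\|_p^q\le C^q\|g\|_p^p$, that is,
\[
\|1/(\beta+\eps)\|_\gamma=\|g\|_p^{q-p}\le C^q.
\]
Let $\eps\to0$ and use monotone convergence.

\subsection{The case $q\le p$}

Let $b>0$ be any number with $m\{\beta\le b\}>0$, and let $A\subset\{\beta\le b\}$ be a Borel set of positive measure. For $g=\mathbf 1_A$, inequality \eqref{real} gives
\[
1\le C^q\,b\,m(A)^{1-q/p}.
\]
For $q<p$ this is impossible, since $m(A)$ can be arbitrarily small. For $q=p$ it says that every such $b$ is at least $C^{-q}$, so $\beta\ge C^{-q}$ a.e. Theorem~\ref{t_hardy} is proved. \qed

\subsection{Arcs and reproducing kernels}

For $q=p$, the criterion is stated in \cite[Theorem 2.1]{DTV} in two other forms. For completeness we prove these too.

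\begin{theorem}\label{t_kernel}
Let $0<p<\infty$, let $l$ be an integer with $pl\ge1$, and let $c>0$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\int_{\DD}|f|^p\,d\mu\ge c\|f\|_p^p$ for all $f\in H^p\cap C(\DD)$;
\item[(ii)] the same inequality holds for $f(z)=(1-\overline\lambda z)^{-l}$, $\lambda\in\D$;
\item[(iii)] $\mu(I)\ge c\,m(I)$ for every arc $I\subset\T$;
\item[(iv)] $\beta\ge c$ a.e.
\end{enumerate}
\end{theorem}

The idea of averaging (ii) over $\lambda$ is due to \cite{HMNO}. Averaging over an arc instead of a Carleson window removes the computations.

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate. The inequality in (iii) passes from arcs to open sets, and then to Borel sets by outer regularity. Applied to $E\cap\{\beta<c\}$, it gives (iv).

Assume (ii). It suffices to prove (iii) for a closed arc $I$. For $0\le r<1$ and $z\in\DD$, put
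\[
M(r)=\int_\T\frac{dm(\zeta)}{|1-r\zeta|^{pl}},\qquad
\Phi_r(z)=\frac1{M(r)}\int_I\frac{dm(\zeta)}{|\zeta-rz|^{pl}}.
\]
The function $M$ is nondecreasing, being the $p$-th power of an integral mean of $(1-z)^{-l}$. Therefore $\Phi_r(z)\le M(r|z|)/M(r)\le1$. Since $pl\ge1$, Fatou's lemma shows that $M(r)\to\infty$ as $r\to1$. Hence $\Phi_r(z)\to0$ for every $z\in\DD\setminus I$. Now take $\lambda=r\zeta$ in (ii) and integrate over $\zeta\in I$:
\[
c\,m(I)\le\int_{\DD}\Phi_r\,d\mu\le\mu(I)+\int_{\DD\setminus I}\Phi_r\,d\mu.
\]
The last integral tends to $0$ by dominated convergence.
\end{proof}

\section{The Bloch space, $\BMOA$ and $H^\infty$}\label{s_bloch}

\subsection{Definitions and formulation of the result}

The Bloch space $\mathcal B$ is defined by the norm
\[
\|f\|_{\mathcal B}=|f(0)|+\sup_{z\in\D}(1-|z|^2)|f'(z)|.
\]
The space $\BMOA$ is formed by the functions in $H^1$ whose boundary values have bounded mean oscillation. As in \cite{DTV}, all we need about it are the classical inequalities $\|f\|_{\mathcal B}\lesssim\|f\|_{\BMOA}\lesssim\|f\|_{H^\infty}$; see, for example, \cite{Gi}.

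\begin{theorem}\label{t_bloch}
Let $0<q<\infty$. None of the spaces $\mathcal B$, $\BMOA$, $H^\infty$ has a $q$-reverse Carleson measure.
\end{theorem}

\subsection{Proof of Theorem~\ref{t_bloch}}

We take powers of a peak function, a standard device in the theory of the disc algebra. A finite measure has at most countably many atoms, so there is $\zeta\in\T$ with $\mu(\{\zeta\})=0$. Put
\[
f_n(z)=\Bigl(\frac{1+\overline\zeta z}{2}\Bigr)^n.
\]
Then $|f_n|\le1$ on $\DD$ and $f_n\to0$ on $\DD\setminus\{\zeta\}$, so $\|f_n\|_{L^q(\mu)}\to0$. However, by Bernoulli's inequality,
\[
\|f_n\|_{\mathcal B}\ge\frac1n\Bigl|f_n'\Bigl(\Bigl(1-\frac1n\Bigr)\zeta\Bigr)\Bigr|
=\frac12\Bigl(1-\frac1{2n}\Bigr)^{n-1}\ge\frac14.
\]
Thus \eqref{RC} fails for all three spaces. This completes the proof of Theorem~\ref{t_bloch} and of the Main Theorem. \qed

\section{Triebel--Lizorkin and Besov spaces}\label{s_FB}

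\subsection{Definitions and formulation of the result}

Let $0<p<\infty$, $0<t\le\infty$ and $s\ge0$, and let $k$ be the least integer greater than $s$. For $0\le r<1$ and $\zeta\in\T$, put
\[
Df(r,\zeta)=(1-r)^{k-s}|f^{(k)}(r\zeta)|,\qquad d\tau(r)=\frac{dr}{1-r}.
\]
The quasinorms of the Triebel--Lizorkin space $HF_s^{p,t}$ and of the Besov space $HB_s^{p,t}$ are obtained by adding $\sum_{j<k}|f^{(j)}(0)|$ to
\[
\bigl\|\,\|Df\|_{L^t(\tau)}\bigr\|_{L^p(m)}
\qquad\text{and}\qquad
\bigl\|\,\|Df\|_{L^p(m)}\bigr\|_{L^t(\tau)},
\]
respectively.

\begin{theorem}\label{t_FB}
Let $0<q<\infty$. The spaces $HF_0^{p,t}$ with $t\ge2$ and $HB_0^{p,t}$ with $t\ge\max(2,p)$ have the same $q$-reverse Carleson measures as $H^p$. All other spaces $HF_s^{p,t}$ and $HB_s^{p,t}$ with $s\ge0$ have none.
\end{theorem}

Theorems 5.1 and 6.1 of \cite{DTV} are the case $q=p$, with $p\ge1$ for Besov spaces. Below, $X$ stands for either of the two spaces. All lower bounds come from the intervals
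\[
J(n)=[1-2/n,\,1-1/n],\qquad \tau(J(n))=\log2,\qquad n\ge3.
\]

\subsection{Positive smoothness}

Let $s>0$ and $f=z^n$. For large $n$ and $r\in J(n)$,
\[
Df(r,\zeta)\ge n^{s-k}(n-k)^k(1-2/n)^n\gtrsim n^s.
\]
So $\|z^n\|_X\to\infty$, whereas $\|z^n\|_{L^q(\mu)}$ stays bounded. Hence \eqref{RC} fails.

\subsection{Zero smoothness: test functions}

From now on $s=0$ and $k=1$. Given trigonometric polynomials $g_1,\dots,g_N$, put
\begin{equation}\label{test}
f_n(z)=\sum_{j=1}^N z^{n^j}g_j(z).
\end{equation}
Sums with widely separated frequencies are the customary examples for telling these scales of spaces apart; compare \cite{Tr}.

\begin{lem}\label{l_test}
There is $c_t>0$, depending only on $t$, such that
\begin{align*}
\liminf_{n\to\infty}\|f_n\|_{HF_0^{p,t}}&\ge c_t\Bigl\|\Bigl(\sum_j|g_j|^t\Bigr)^{1/t}\Bigr\|_p,\\
\liminf_{n\to\infty}\|f_n\|_{HB_0^{p,t}}&\ge c_t\Bigl(\sum_j\|g_j\|_p^t\Bigr)^{1/t},
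\end{align*}
with maxima in place of the $\ell^t$-sums if $t=\infty$.
\end{lem}

\begin{proof}
Let $r\in J(n^j)$, so that $x=n^j(1-r)\in[1,2]$. A monomial $z^b$ of $g_i$ contributes to $(1-r)f_n'(r\zeta)$ the term $\zeta^{n^i+b-1}$ multiplied by
\[
(1-r)(n^i+b)\,r^{n^i+b-1}=
\begin{cases}
O(1/n), & i<j,\\
xe^{-x}+o(1), & i=j,\\
O\bigl(n^{i-j}\exp(-n^{i-j})\bigr), & i>j.
\end{cases}
\]
These estimates are uniform in $r$ as $n\to\infty$. The number of monomials is fixed, so
\[
Df_n(r,\zeta)=xe^{-x}|g_j(\zeta)|+o(1)\ge\tfrac14|g_j(\zeta)|-o(1)
\]
uniformly on $J(n^j)\times\T$. The intervals $J(n^j)$, $1\le j\le N$, are disjoint, and each has $\tau$-measure $\log2$. Restricting $r$ to their union gives both claims with $c_t=(\log2)^{1/t}/4$.
\end{proof}

\subsection{Zero smoothness, large $t$}

Let $t\ge2$, and in the Besov case also $t\ge p$. We use two known estimates, valid for all $0<p<\infty$ and $2\le t\le\infty$:
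\[
\|f\|_{HF_0^{p,t}}\lesssim\|f\|_{HF_0^{p,2}}\lesssim\|f\|_{H^p}.
\]
The first is the monotonicity of the scale in $t$ \cite[Theorem 4.1]{OF}, and the second is the Littlewood--Paley inequality \cite[Chapter XIV]{Zy}. For $t\ge p$, Minkowski's inequality gives $\|f\|_{HB_0^{p,t}}\le\|f\|_{HF_0^{p,t}}$. Thus $\|f\|_X\lesssim\|f\|_{H^p}$, and every $q$-reverse Carleson measure for $H^p$ is one for $X$.

Conversely, Lemma~\ref{l_test} with $N=1$ shows that the quasinorm $c_t^{-1}\|\cdot\|_X$ satisfies \eqref{shift}. So \eqref{RC} implies, by Lemma~\ref{l_main}, that $\|f\|_p\lesssim\|f\|_{L^q(\mu)}$ for all $f\in H^p\cap C(\DD)$.

\subsection{Zero smoothness, case $t<2$}

We use random signs, as Luecking \cite{Lu91} did for direct embeddings. Suppose that \eqref{RC} holds, and take $g_j=\eps_j=\pm1$ in \eqref{test}. Let $\mathbb E$ denote the average over the $2^N$ choices of signs. Khintchine's inequality states that $\mathbb E|\sum\eps_ja_j|^q\lesssim(\sum|a_j|^2)^{q/2}$ for complex numbers $a_j$. Together with Lemma~\ref{l_test}, it gives, for fixed $N$ and large $n$,
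\[
N^{q/t}\lesssim\mathbb E\|f_n\|_X^q\lesssim\int_{\DD}\mathbb E|f_n|^q\,d\mu\lesssim N^{q/2}.
\]
The constants do not depend on $N$, so this is impossible for $t<2$.

\subsection{Zero smoothness, Besov spaces with $t<p$}

Choose continuous functions $\varphi_1,\dots,\varphi_N\colon\T\to[0,1]$ with disjoint supports, each equal to $1$ on an arc of measure $1/(2N)$. Choose trigonometric polynomials $g_j$ with $|g_j-\varphi_j|\le1/(2N)$ on $\T$. Then
\[
\sum_j|g_j|\le2\ \text{ on }\T,\qquad \|g_j\|_p\ge\tfrac12(2N)^{-1/p}.
\]
By the maximum principle, $|f_n|\le2$ on $\DD$ for large $n$. If \eqref{RC} held for $X=HB_0^{p,t}$, Lemma~\ref{l_test} would give $N^{1/t-1/p}\lesssim1$ for all $N$. This is false for $t<p$, and Theorem~\ref{t_FB} is proved. \qed

\end{document}
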